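\documentclass[10pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bQ}{\mathbf{Q}}

\title{On the largest contact numbers of separable unit sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a totally separable, or just locally separable, packing of $n$ congruent balls in Euclidean $d$-space has at most $dn-dn^{\frac{d-1}{d}}$ contacts, which is sharp for every $d$-th power $n$. For totally separable packings we determine the exact maximum for every $d$ and all sufficiently large $n$: it is attained on the integer lattice.
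\end{abstract}

\section{Introduction}

Consider a finite packing of congruent balls in the $d$-dimensional Euclidean space $\E^d$. We scale the balls to have diameter $1$ and identify the packing with its set $X$ of centers. Joining the centers of touching balls by segments gives the {\it contact graph} of $X$, whose number of edges $c(X)$ is the {\it contact number} of $X$. Following G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FTFT}, the packing is {\it totally separable} if every pair of its balls is separated by some hyperplane that meets the interior of no ball of the packing. Following Bezdek \cite{B21}, it is {\it locally separable} if every ball forms a totally separable packing with the balls touching it. We write $c(n,d)$ and $c_{LS}(n,d)$ for the largest contact numbers of totally and of locally separable packings of $n$ balls in $\E^d$, and $c_{\Z}(n,d)$ for the largest contact number of an $n$-element subset of $\Z^d$. Thus
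$$c_{\Z}(n,d)\le c(n,d)\le c_{LS}(n,d).$$

In the plane all three numbers equal $\lfloor 2n-2\sqrt n\rfloor$, by \cite{HaHa}, \cite{BSS} and \cite{B21}, respectively. The number $c_{\Z}(n,d)$ is known for all $n$ and $d$; see Bollob\'as and Leader \cite{BL}, and Agnarsson and Lauria \cite{AL} for an explicit formula. Bezdek, Szalkai and Szalkai \cite{BSS} showed that $c_{\Z}(n,d)\le dn-dn^{\frac{d-1}{d}}$, and without the lattice assumption they obtained
$$c(n,3)<3n-1.346\,n^{\frac23}\qquad\text{and}\qquad c(n,d)\le dn-\tfrac12 d^{-\frac{d-1}{2}}n^{\frac{d-1}{d}}\quad (d\ge4).$$
They also asked whether $c(n,3)=c_{\Z}(n,3)$ for all $n$. Reid \cite{Re} gave heuristic reasons for the lattice bound to hold for all totally separable packings. For $d\ge 4$ the best estimate we know of is Bezdek's \cite{B21}:
$$c_{LS}(n,d)\le dn-d^{-\frac{d-3}{2}}\hat\delta_d^{-\frac{d-1}{d}}n^{\frac{d-1}{d}}.$$
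Here $\hat\delta_d\ge 2^{-d}$ is the supremum of the density of a ball of radius $1$ of a packing in its Voronoi cell truncated at radius $\sqrt d$. So the coefficient of $n^{\frac{d-1}{d}}$ in this estimate tends to $0$ as $d\to\infty$. More background can be found in the surveys \cite{BK} and \cite{BLa}.

Our first result shows that the correct coefficient is $d$. To state it, write a real number $x\ge1$ as $x=k^{d-s}(k+1)^s$, with an integer $k\ge1$ and a real $s\in[0,d]$, and put
\begin{equation}\label{lambda}
\lambda_d(x)=\frac{d-s}{k}+\frac{s}{k+1}.
\end{equation}
The inequality of arithmetic and geometric means gives $\lambda_d(x)\ge dx^{-1/d}$.

\begin{Theorem}\label{sharp}
$c(n,d)\le c_{LS}(n,d)\le\lfloor dn-n\lambda_d(n)\rfloor\le\lfloor dn-dn^{\frac{d-1}{d}}\rfloor$ for all $n>1$ and $d\ge2$.
\end{Theorem}

If $n=k^{d-s}(k+1)^s$ with $s$ an integer, then a lattice box with $d-s$ sides of $k$ points and $s$ sides of $k+1$ points has exactly $dn-n\lambda_d(n)$ contacts. Together with Lemma~\ref{lattice}(a) below, this gives the following.

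\begin{Corollary}
If $n=k^{d-s}(k+1)^s$ with integers $k\ge1$ and $0\le s\le d$, then
$$c_{\Z}(n,d)=c(n,d)=c_{LS}(n,d)=dn-n\lambda_d(n).$$
For fixed $d$ and arbitrary $n$, each of the three numbers is $dn-dn^{\frac{d-1}{d}}+O(n^{\frac{d-2}{d}})$.
\end{Corollary}

In particular, the conjecture $c(n,d)=c_{LS}(n,d)$ of \cite{B21} holds for infinitely many $n$ in every dimension. For totally separable packings the error term can be removed altogether.

\begin{Theorem}\label{exact}
For every $d\ge3$ there is an $n_0(d)$ such that $c(n,d)=c_{\Z}(n,d)$ for all $n\ge n_0(d)$.
\end{Theorem}

The proof of Theorem~\ref{exact} uses compactness and does not provide a value of $n_0(d)$. In dimension three a shorter argument does, and it answers the question of \cite{BSS} apart from an explicit finite range.

\begin{Theorem}\label{3D}
$c(n,3)=c_{\Z}(n,3)$ for all $n\ge10^6$.
\end{Theorem}

We do not decide whether Theorems~\ref{exact} and \ref{3D} hold for all $n$, or for locally separable packings. The next three sections contain the proofs of the three theorems. An elementary estimate for $c_{\Z}(n,d)$ is deferred to the Appendix.

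\section{Proof of Theorem~\ref{sharp}}

\begin{Definition}
Let $G$ be a finite graph whose vertices are distinct points of $\E^d$. The {\rm edge vectors} at a vertex $\bx$ are the unit vectors pointing from $\bx$ to its neighbours. We call $G$ {\rm non-acute} if the edge vectors of any two edges at a common vertex have non-positive inner product.
\end{Definition}

The only hyperplane separating two touching balls is their common tangent hyperplane. Hence, if $\bx$ and $\bx+\bu$ are adjacent in a totally separable packing $X$, then
\begin{equation}\label{slab}
\text{no $\bz\in X$ satisfies } 0<\ip{\bz-\bx}{\bu}<1.
\end{equation}
Applying this to a ball and its neighbours shows, as observed in \cite{BSS} and \cite{B21}, that the contact graph of a locally separable packing is non-acute. This is all we use in this section.

We cut space into convex cells of equal measure, one for each vertex, and estimate each cell by means of the edges at its vertex. For fixed lattices and periodic graphs, cells of this kind were used to prove isoperimetric inequalities by Hamamuki \cite{Ham} and by Petrache and Gomez \cite{PG}. Here the directions of the edges vary from vertex to vertex. We therefore work with the standard Gaussian measure $\gamma$ of $\E^d$, which is a product measure in every orthonormal basis. Let $\Phi$ be the standard normal distribution function.

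The main step is the next lemma. For linearly independent vectors it is a case of Slepian's inequality \cite{Sl}; the point is that $d$ factors suffice even when there are more than $d$ vectors.

\begin{Lemma}\label{gauss}
Let $\bu_1,\dots,\bu_m\in\E^d$ be unit vectors with $\ip{\bu_i}{\bu_j}\le0$ for $i\ne j$, and let $t_1,\dots,t_m\in\mathbb{R}$. Suppose that
$\mathbf{K}=\{\by\in\E^d\ |\ \ip{\by}{\bu_i}\le t_i \text{ for all } i\}$
has $\gamma(\mathbf{K})>0$. Give each $I\subseteq\{1,\dots,m\}$ the weight
$$w(I)=1-\sum_{i\in I}\bigl(1-\Phi(t_i)\bigr).$$
Then $\{1,\dots,m\}$ can be partitioned into $d$ possibly empty classes $I_1,\dots,I_d$ of positive weight such that
$$\gamma(\mathbf{K})\le w(I_1)\cdots w(I_d).$$
\end{Lemma}

\begin{proof}
We begin with the classical description of such systems of vectors. Join $i$ and $j$ when $\ip{\bu_i}{\bu_j}<0$. The components of this graph span mutually orthogonal subspaces, and $\gamma(\mathbf{K})$ factors accordingly. Since $w(\emptyset)=1$, it suffices to treat a connected system and to use as many classes as its rank. The inequality $\|\sum|a_i|\bu_i\|^2\le\|\sum a_i\bu_i\|^2$ shows that
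\begin{equation}\label{abs}
\sum a_i\bu_i=\bo\quad\text{implies}\quad\sum|a_i|\bu_i=\bo.
\end{equation}
If $a_j=0$ in such a relation, then taking the inner product with $\bu_j$ shows that $a_i=0$ for all $i$ joined to $j$. So a non-trivial relation has no zero coefficient, and the space of relations has dimension at most one. Thus either the $\bu_i$ are independent, or they have rank $m-1$ and $\sum a_i\bu_i=\bo$ with all $a_i>0$.

Regard $\xi_i=\ip{\by}{\bu_i}$ as random variables under $\gamma$, and for $p\in[0,1]^m$ let
$$P(p)=\Pr\bigl(\Phi(\xi_i)\le p_i\text{ for all }i\bigr).$$
Each $\Phi(\xi_i)$ is uniform on $(0,1)$, the function $P$ is continuous, and $P(p)=\gamma(\mathbf{K})$ when $p_i=\Phi(t_i)$. For fixed $i$, the vector of the variables $\xi_j'=\xi_j-\ip{\bu_i}{\bu_j}\xi_i$, $j\ne i$, is independent of $\xi_i$. Therefore
\begin{equation}\label{slice}
P(p)=\int_0^{p_i}g_i(s)\,ds,\quad\text{where}\quad
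g_i(s)=\Pr\bigl(\xi_j'\le\Phi^{-1}(p_j)-\ip{\bu_i}{\bu_j}\Phi^{-1}(s)\text{ for all }j\ne i\bigr).
\end{equation}
The function $g_i$ is non-decreasing, so $P(p)/p_i$ is non-decreasing in $p_i$. Raising the coordinates to $1$ one at a time, we get
\begin{equation}\label{slepian}
P(p)\le p_1\cdots p_m.
\end{equation}
This settles the independent case, with $m$ singletons as classes. If the vectors are dependent and $m=2$, then $\bu_2=-\bu_1$ and $\gamma(\mathbf{K})=w(\{1,2\})$.

Now let the vectors be dependent and $m\ge3$. It suffices to prove that if $p_1\ge\dots\ge p_m$ and $P(p)>0$, then
\begin{equation}\label{circuit}
p_1+p_2>1\qquad\text{and}\qquad P(p)\le(p_1+p_2-1)p_3\cdots p_m,
\end{equation}
for then the $m-1$ classes $\{1,2\},\{3\},\dots,\{m\}$ are as required. By the triangle inequality, $a_i\le\sum_{j\ne i}a_j$ for every $i$. If $p_1+p_2\le1$, then the numbers $t_i=\Phi^{-1}(p_i)$ are finite, $t_2\le0$ and $t_1+t_2\le0$. Hence
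$$\sum_i a_it_i\le a_1t_1+t_2\sum_{j\ge2}a_j\le a_1(t_1+t_2)\le0.$$
But $P(p)>0$ yields a point $\by$ with $\ip{\by}{\bu_i}<t_i$ for all $i$, and so $\sum a_it_i>0$. This proves the first part of (\ref{circuit}).

Let $T$ be the continuous symmetric function on $[0,1]^m$ that equals $\max\{p_1+p_2-1,0\}\,p_3\cdots p_m$ when $p_1\ge\dots\ge p_m$. Suppose that the maximum of $P-T$ is positive and is attained at $p$, and relabel so that $p_1\ge\dots\ge p_m$. Then $P>T>0$ at $p$, by what we have just shown, and $p_1<1$ by (\ref{slepian}). Since $m\ge3$, any two of the $\bu_i$ are independent, so each $\xi_j'$ has a continuous distribution. Thus (\ref{slice}) shows that $P$ is continuously differentiable on $(0,1)^m$, with $\partial_iP=g_i(p_i)$. At the point $p$ define
$$b=p_1+p_2-1,\qquad b_i=\frac{P}{\partial_iP}\in(0,p_i].$$
If $p_j<p_2$ for some $j\ge3$, then $\partial_j(P-T)=P/b_j-T/p_j>0$, which is impossible. So $p_2=\dots=p_m$.

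Let $z_i$ be the conditional expectation of $\xi_i$ given the event defining $P(p)$. Then
\begin{equation}\label{centroid}
\sum a_iz_i=0.
\end{equation}
The conditional density of $\Phi(\xi_i)$ is $g_i/P$ on $(0,p_i)$, and it is at most $1/b_i$ there. As $\Phi^{-1}$ is increasing,
\begin{equation}\label{mean}
z_i\le M(p_i,b_i),\quad\text{where}\quad M(q,h)=\frac1h\int_{q-h}^{q}\Phi^{-1}(s)\,ds.
\end{equation}
The function $M$ is increasing in $q$ and strictly decreasing in $h$. Put $\mu=M(p_1,b)$. The symmetry $\Phi^{-1}(1-s)=-\Phi^{-1}(s)$ gives $M(p_2,b)=-\mu$, and hence $\mu\ge0$.

Raising $p_1$ cannot increase $P-T$, so $P/b_1\le T/b$. Thus $b_1>b$, and $z_1<\mu$ by (\ref{mean}). If $p_1=p_2$, then $\mu=0$ and every index can take the role of the index $1$. So all $z_i$ are negative, contrary to (\ref{centroid}). If $p_1>p_2$, then (\ref{centroid}) gives
$$\sum_{j\ge2}a_jz_j>-a_1\mu\ge-\mu\sum_{j\ge2}a_j.$$
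Hence $z_l>-\mu=M(p_l,b)$ for some $l\ge2$, and (\ref{mean}) forces $b_l<b$. When $p_2,\dots,p_m$ are raised together, the derivative of $P-T$ is therefore
$$P\sum_{j\ge2}\frac1{b_j}-T\left(\frac1b+\frac{m-2}{p_2}\right)\ge(P-T)\left(\frac1b+\frac{m-2}{p_2}\right)>0.$$
This contradiction proves (\ref{circuit}), and with it Lemma~\ref{gauss}.
\end{proof}

The cells come from a known fact on power diagrams (see Aurenhammer, Hoffmann and Aronov \cite{AHA}), whose short proof we include.

\begin{Lemma}\label{cells}
Let $\bx_1,\dots,\bx_n\in\E^d$ be distinct, and let $\Omega\subseteq\E^d$ have $\gamma(\Omega)>0$. There are reals $h_1,\dots,h_n$ such that each of the sets
$$\mathbf{C}_i=\{\by\in\Omega\ |\ \ip{\by}{\bx_i}-h_i\ge\ip{\by}{\bx_j}-h_j\text{ for all }j\}$$
has Gaussian measure $\gamma(\Omega)/n$.
\end{Lemma}

\begin{proof}
Consider
$$\Psi(h)=\int_\Omega\max_i\bigl(\ip{\by}{\bx_i}-h_i\bigr)\,d\gamma(\by)+\frac{\gamma(\Omega)}{n}\sum_ih_i.$$
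Adding the same constant to all $h_i$ does not change $\Psi$, and on the hyperplane $\sum h_i=0$ we have $\Psi(h)\ge-\gamma(\Omega)\min_ih_i-\text{const}$. So $\Psi$ attains a minimum. Ties in the maximum occur on a null set, so $\partial_i\Psi=\gamma(\Omega)/n-\gamma(\mathbf{C}_i)$, and this vanishes at the minimum.
\end{proof}

For integers $k\ge1$ put
$$\alpha_k=(k+1)\ln(k+1)-k\ln k,\qquad\beta_k=k(k+1)\ln\left(1+\frac1k\right).$$
The affine function $\alpha_k\ell-\beta_k$ agrees with the convex function $\ell\ln\ell$ at $\ell=k$ and at $\ell=k+1$. Hence
\begin{equation}\label{chord}
\ell\ln\ell\ge\alpha_k\ell-\beta_k\quad\text{for all integers }\ell\ge1.
\end{equation}
Equivalently, $(\alpha_k-\ln\ell)/\beta_k\le1/\ell$, with equality for $\ell\in\{k,k+1\}$. Comparing with (\ref{lambda}), we obtain
\begin{equation}\label{max}
\lambda_d(x)=\max_{k\ge1}\frac{d\alpha_k-\ln x}{\beta_k},
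\end{equation}
where the maximum is attained when $k^d\le x\le(k+1)^d$.

Theorem~\ref{sharp} is the case $\rho=0$ of the following statement. The case $\rho=2$ is needed in the next section.

\begin{Proposition}\label{graphs}
Let $G$ be a non-acute graph in $\E^d$ with $n\ge1$ vertices and edge set $E$. Let $\bff_1,\dots,\bff_\rho$ be orthonormal vectors, where $\rho\ge0$. Suppose that $m$ vertices are marked, and that every edge vector $\bw$ at a marked vertex has $\ip{\bw}{\bff_l}\ge0$ for all $l$. Then
$$|E|+\frac{\rho m}{2}\le dn-n\lambda_d(2^\rho n).$$
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{cells} to the vertices $\bx_1,\dots,\bx_n$ and to $\Omega=\{\by\ |\ \ip{\by}{\bff_l}\ge0\text{ for all }l\}$, which has measure $2^{-\rho}$. For adjacent $\bx_i$ and $\bx_j$, the cell $\mathbf{C}_i$ lies in the halfspace $\ip{\by}{\bu_{ij}}\le t_{ij}$, where
$$\bu_{ij}=\frac{\bx_j-\bx_i}{\|\bx_j-\bx_i\|},\qquad t_{ij}=\frac{h_j-h_i}{\|\bx_j-\bx_i\|}.$$
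Since $t_{ji}=-t_{ij}$,
\begin{equation}\label{one}
\bigl(1-\Phi(t_{ij})\bigr)+\bigl(1-\Phi(t_{ji})\bigr)=1.
\end{equation}
At a marked vertex we add the $\rho$ halfspaces $\ip{\by}{-\bff_l}\le0$, which also contain its cell. Lemma~\ref{gauss} now divides the halfspaces at each vertex into $d$ classes of positive weight, the product of the weights being at least $(2^\rho n)^{-1}$. Summing over all $dn$ classes,
\begin{equation}\label{entropy}
\sum_I\ln\frac1{w(I)}\le n\ln(2^\rho n).
\end{equation}

Form a graph on the $dn$ classes by letting each edge of $G$ join the two classes that contain its two halfspaces. Consider a component with $\ell$ classes, $\ell'$ edges and $\eta$ added halfspaces. By (\ref{one}), its total weight is $W=\ell-\ell'-\eta/2$. As $W>0$ and $\ell'\ge\ell-1$, we have $W\in\{\frac12,1\}$, so $\ell/W$ is an integer. By the inequality of arithmetic and geometric means and by (\ref{chord}), the component contributes at least
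$$\ell\ln\frac{\ell}{W}\ge\alpha_k\ell-\beta_kW$$
to the left side of (\ref{entropy}). The numbers $\ell$ add up to $dn$, and the numbers $W$ add up to $dn-|E|-\rho m/2$. Thus
$$\alpha_kdn-\beta_k\left(dn-|E|-\frac{\rho m}{2}\right)\le n\ln(2^\rho n)$$
for every $k$. In view of (\ref{max}), this proves Proposition~\ref{graphs} and Theorem~\ref{sharp}.
\end{proof}

\section{Proof of Theorem~\ref{exact}}

For a packing $X$ in $\E^d$ let $\Delta(X)=d|X|-c(X)$, and let $\Delta_d(n)=dn-c_{\Z}(n,d)$. We call a totally separable packing $X$ {\it exceptional} if $\Delta(X)<\Delta_d(|X|)$. We shall show that all but boundedly many balls of a large exceptional packing lie on a cubic lattice, and then dispose of the remaining balls. By Proposition~\ref{graphs}, every totally separable packing satisfies
\begin{equation}\label{basic}
\Delta(X)\ge d|X|^{\frac{d-1}{d}}.
\end{equation}

We use four known results.
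\begin{itemize}
\item[(F1)] For each $d$ there are sets $A_1\subset A_2\subset\dots\subset\Z^d$ with $|A_n|=n$ and $c(A_n)=c_{\Z}(n,d)$ (\cite{BL}, \cite{AL}).
\item[(F2)] If $\pi_l$ lines parallel to the $l$-th axis meet a finite set $A\subset\Z^d$, then $\pi_1\cdots\pi_d\ge|A|^{d-1}$ (\cite{LW}).
\item[(F3)] A subgraph with $b$ vertices of a hypercube graph of any dimension has at most as many edges as are spanned by the binary expansions of $0,1,\dots,b-1$ (\cite{Harper}, \cite{Hart}). For $b\le2^p$ this is at most $c_{\Z}(b,p)$.
\item[(F4)] At most $2d$ unit vectors of $\E^d$ can have pairwise non-positive inner products, and $2d$ such vectors form a {\it cross} $\{\pm\be_1,\dots,\pm\be_d\}$ with $\be_1,\dots,\be_d$ orthonormal (\cite{Ra}; see also \cite{BSS}).
\end{itemize}

\begin{Lemma}\label{lattice}
Let $d\ge2$.
\begin{itemize}
\item[(a)] $\Delta_d(n)\le d\lceil n^{1/d}\rceil^{d-1}$, and $\Delta_d(a+b)\le\Delta_d(a)+\Delta_d(b)-1$ for $a,b\ge1$.
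\item[(b)] $\Delta_d(\sum n_i)\le\max n_i+\sum\Delta_{d-1}(n_i)$ for all positive integers $n_1,\dots,n_a$.
\item[(c)] If the layers of $A\subset\Z^d$ orthogonal to the $l$-th axis have sizes $n_i$, then $\pi_l\ge\max n_i$ and $\Delta(A)\ge\pi_l+\sum\Delta_{d-1}(n_i)$.
\item[(d)] $\Delta_d(g+r)\le\Delta_d(g)+\Delta_{d-1}(r)$ whenever $1\le r\le g^{\frac{d-1}{d}}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Deleting the lexicographically last point of a lattice set destroys at most $d$ contacts. So $\Delta_d$ is non-decreasing, and comparison with a cube gives the first inequality. For the second, translate two extremal sets so that they are disjoint and touch.

(b) Stack the sets $A_{n_i}\subset\Z^{d-1}$ of (F1) in decreasing order of size. There are $\sum n_i-\max n_i$ contacts between the layers.

(c) The first claim is clear. The second holds because at most $|A|-\pi_l$ edges are parallel to the $l$-th axis, and all other edges lie within layers.

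(d) Take an extremal set with $g$ points. By (F2), $\pi_l\ge r$ for some $l$. Apply (c) to this set, and then (b) to its layer sizes together with $r$.
\end{proof}

\begin{Definition}
Let $X$ be a totally separable packing, and fix an orthonormal basis $\be_1,\dots,\be_d$. A vector or an edge is {\rm axial} if it is parallel to some $\be_l$. A {\rm grain} of $X$, with respect to this basis, is the vertex set of a component of the graph formed by the axial edges.
\end{Definition}

When a grain is considered, we take coordinates in its basis and choose the origin so that the grain lies in $\Z^d$. The next proof counts maximal straight paths, an idea related to the stratification used in the plane by Friedrich and Kreutz \cite{FK}.

\begin{Lemma}\label{giant}
A totally separable packing $X$ of $n>2\Delta(X)$ balls in $\E^d$ has a grain, with respect to some basis, of at least $\left(\frac{dn}{\Delta(X)}-2d\right)^d$ points.
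\end{Lemma}

\begin{proof}
Call a vertex {\it full} if its degree is $2d$. Since $\sum_{\bz\in X}(2d-\deg\bz)=2\Delta(X)$, at least $n-2\Delta(X)$ vertices are full. By (F4), the edge vectors at a full vertex form a cross. Put two full vertices in the same group if they have the same cross and lie in the same grain with respect to it. Let $N_1\ge N_2\ge\dots$ be the sizes of the groups.

A {\it chain} is a maximal collinear path of the contact graph that contains a full vertex. Let $\bx$ be full, with cross $\{\pm\be_l\}$, let $\bz$ lie on the chain through $\bx$ in direction $\be_1$, and let $\bu$ be an edge vector at $\bz$. Applying (\ref{slab}) to the edges at $\bx$ and the point $\bz+\bu$ gives $\ip{\bu}{\be_l}\in\{0,\pm1\}$ for all $l\ge2$. So $\bu$ belongs to the cross of $\bx$.

This has two consequences. First, all full vertices of a chain are in the same group. Second, if $\bz$ is an end of a chain, then some cross contains all edge vectors at $\bz$. Each chain ending at $\bz$ would continue along its own unused vector of that cross, so at most $2d-\deg\bz$ chains end at $\bz$. Hence there are at most $\Delta(X)$ chains.

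By (F2), at least $dN_i^{\frac{d-1}{d}}$ chains meet the $i$-th group. Therefore
$$\Delta(X)\ge d\sum_iN_i^{\frac{d-1}{d}}\ge d\bigl(n-2\Delta(X)\bigr)N_1^{-\frac1d},$$
and the grain containing the first group is large enough.
\end{proof}

\begin{Lemma}\label{half}
If $\Gamma$ is a grain of a totally separable packing $X$ and $R=X\setminus\Gamma$, then
$$\Delta(X)\ge\Delta(\Gamma)+\tfrac12\Delta(R)\ge\Delta(\Gamma)+\tfrac d2|R|^{\frac{d-1}{d}}.$$
\end{Lemma}

\begin{proof}
If $m$ edges join $\Gamma$ to $R$, then $\Delta(X)=\Delta(\Gamma)+\Delta(R)-m$. By (\ref{basic}), it suffices to show that $\Delta(R)\ge2m$.

Let $\bQ=\prod_l[1,a_l]$ be the smallest axis parallel box containing $\Gamma$, and let $\varphi(\bz)$ be the point of $\bQ$ nearest to $\bz$. As $\Gamma$ is connected, for each integer $1\le t<a_l$ it has an edge along which the $l$-th coordinate goes from $t$ to $t+1$. By (\ref{slab}), the $l$-th coordinate of any $\bz\in X$ is an integer or lies outside $[1,a_l]$. Consequently:
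\begin{itemize}
\item[($*$)] If $\bz,\bz'\in X$ are adjacent and $\varphi(\bz)\ne\varphi(\bz')$, then $\bz'=\bz\pm\be_l$ for some $l$, and both $l$-th coordinates lie in $[1,a_l]$. In particular, $\bz$ and $\bz'$ have the same distance from $\bQ$.
\end{itemize}
An edge from $\bx\in\Gamma$ to $\by\in R$ is not axial, so ($*$) gives $\varphi(\by)=\bx$. Thus the $m$ edges have $m$ distinct endpoints in $R$.

Choose a linear function $\psi$ that is injective on $X$. Order $R$ by the distance from $\bQ$, breaking ties by $\psi$. If $d^-(\bz)$ is the number of earlier neighbours of $\bz$ in $R$, then
$$\Delta(R)=\sum_{\bz\in R}\bigl(d-d^-(\bz)\bigr).$$
For small $\epsilon>0$ our order is the one given by the differentiable convex function $f={\rm dist}(\cdot,\bQ)^2+\epsilon\psi$. Hence the edge vectors $\bu$ from $\bz$ to earlier neighbours satisfy $\ip{\nabla f(\bz)}{\bu}<0$. By (\ref{abs}) they are linearly independent, so $d^-(\bz)\le d$.

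Now let $\by\in R$ be adjacent to $\bx\in\Gamma$. A neighbour $\bz\in R$ of $\by$ with $\varphi(\bz)=\bx$ has $\|\bz-\bx\|\ge\sqrt2>\|\by-\bx\|$, so it comes after $\by$. By ($*$), every other neighbour of $\by$ in $R$ is $\by\pm\be_l$ for an $l$ with $y_l=x_l$. There are at most $d-2$ such indices $l$, because $\by-\bx$ is not axial. For each of them $\psi$ decides the order, so at most one of $\by\pm\be_l$ is such a neighbour preceding $\by$. Thus $d^-(\by)\le d-2$, and $\Delta(R)\ge2m$ follows.
\end{proof}

\begin{Lemma}\label{walls}
Let $B$ be a totally separable packing of $b\ge1$ balls in $\E^d$, $d\ge3$. Suppose that its contact graph is isomorphic to a graph that satisfies the hypotheses of Proposition~\ref{graphs} with $\rho=2$ and with $m\ge0$ marked vertices. Then $\Delta(B)-m\ge\Delta_{d-1}(b)$.
\end{Lemma}

\begin{proof}
First let $b\le2^{d-1}$. Take a finite set of hyperplanes that avoid the interiors of the balls and separate all pairs, and record the side of each hyperplane on which a ball lies. Distinct balls get distinct records, and the records of touching balls differ in exactly one place. So the contact graph is a subgraph of a hypercube graph. By (F3),
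$$c(B)+m\le c_{\Z}(b,d-1)+b=db-\Delta_{d-1}(b).$$

Next let $b>2^{d-1}$, so that $k=\lfloor b^{1/(d-1)}\rfloor\ge2$ and $\alpha_k\ge\alpha_2=\ln\frac{27}{4}>\ln4+\frac12$. Lemma~\ref{rounding} of the Appendix, (\ref{max}) and Proposition~\ref{graphs} give
$$\Delta_{d-1}(b)\le b\,\frac{(d-1)\alpha_k-\ln b+\frac12}{\beta_k}\le b\,\frac{d\alpha_k-\ln(4b)}{\beta_k}\le b\lambda_d(4b)\le\Delta(B)-m,$$
as claimed.
\end{proof}

Now fix $d\ge3$ and suppose that Theorem~\ref{exact} fails. Then there is a sequence of exceptional packings $X$ with $n=|X|\to\infty$; all asymptotic notation below refers to this sequence. Put $\kappa=n^{1/d}$. Since $\Delta(X)<\Delta_d(n)\le d(\kappa+1)^{d-1}$, Lemma~\ref{giant} provides a grain $\Gamma$ with $g\ge(\kappa-3d)^d$ points. Let $r=n-g$, which is positive as $X$ is exceptional, and let $\bQ=\prod_l[1,a_l]$ be the smallest axis parallel box containing $\Gamma$.

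\begin{Lemma}\label{cube}
We have $r=O(1)$ and $a_l=(1+o(1))\kappa$ for all $l$. Moreover, every point of $\bQ$ is within distance $o(\kappa)$ of $\Gamma$.
\end{Lemma}

\begin{proof}
As $r=O(\kappa^{d-1})$, we can split $r$ into boundedly many parts of size at most $g^{\frac{d-1}{d}}$. Parts (d) and (a) of Lemma~\ref{lattice} then give $\Delta_d(n)\le\Delta_d(g)+O(r^{\frac{d-2}{d-1}})$. By Lemma~\ref{half},
$$0\le\Delta(\Gamma)-\Delta_d(g)\le O\bigl(r^{\frac{d-2}{d-1}}\bigr)-\tfrac d2r^{\frac{d-1}{d}}.$$
Since $\frac{d-2}{d-1}<\frac{d-1}{d}$, it follows that $r=O(1)$ and $\Delta(\Gamma)=\Delta_d(g)+O(1)$.

Fix $l$ and put $p=d-1$. Let $n_1,\dots,n_{a_l}$ be the sizes of the layers of $\Gamma$ orthogonal to $\be_l$, let $\nu$ be their maximum, and let $x_i=n_i/\nu$. By Lemma~\ref{lattice}(c),
$$S:=\nu+\sum_i\Delta_p(n_i)\le\Delta(\Gamma).$$
If $2j$ of the $x_i$ are at most $\frac12$, then merging the corresponding sizes in pairs and using Lemma~\ref{lattice}(a),(b) gives $\Delta_d(g)\le S-j$. So only $O(1)$ of the $x_i$ are at most $\frac12$.

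Write $\nu=\tau g^{p/d}$. By (\ref{basic}) in dimension $p$,
$$d\kappa^{d-1}+O(\kappa^{d-2})\ge S\ge\nu+p\sum_in_i^{1-\frac1p}
=g^{\frac pd}\bigl(\tau+p\tau^{-\frac1p}\bigr)+p\nu^{1-\frac1p}\sum_i\bigl(x_i^{1-\frac1p}-x_i\bigr).$$
Here $g^{p/d}=\kappa^{d-1}+O(1)$, the last sum has non-negative terms, and the strictly convex function $\tau+p\tau^{-1/p}$ takes its minimum $d$ at $\tau=1$. Hence $\tau\to1$. Then $\nu^{1-1/p}=(1+o(1))\kappa^{d-2}$, and so the last sum is $O(1)$. By concavity, $x^{1-1/p}-x\ge(2^{1/p}-1)(1-x)$ for $\frac12\le x\le1$. Therefore $\sum_i(1-x_i)=O(1)$, and
$$a_l=\sum_ix_i+\sum_i(1-x_i)=\frac g\nu+O(1)=(1+o(1))\kappa.$$
It follows that only $o(\kappa^d)$ lattice points of $\bQ$ are missing from $\Gamma$, which implies the last assertion.
\end{proof}

We are going to remove balls from $X$ by the following rule, valid for large $n$. If $\Gamma\subseteq Z\subseteq X$, if $Z$ is exceptional, and if a non-empty set $B\subseteq Z\setminus\Gamma$ satisfies
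\begin{equation}\label{remove}
\Delta(Z)\ge\Delta(Z\setminus B)+\Delta_{d-1}(|B|),
\end{equation}
then $Z\setminus B$ is exceptional as well. Indeed, $|B|=O(1)$, so $\Delta_d(|Z|)\le\Delta_d(|Z\setminus B|)+\Delta_{d-1}(|B|)$ by Lemma~\ref{lattice}(d).

If the contact graph of $X$ has components missing $\Gamma$, then their union satisfies (\ref{remove}) by Lemma~\ref{walls} with $m=0$. After removing it, we may assume that the contact graph of $X$ is connected. Then every point of $R=X\setminus\Gamma$ is within distance $O(1)$ of $\Gamma$.

\begin{Lemma}\label{orthant}
For each $\by\in R$ there are signs $s_1,\dots,s_d\in\{\pm1\}$ such that every edge at $\by$ is parallel to a unit vector $\bu$ with $s_lu_l\ge-o(1)$ for all $l$.
\end{Lemma}

\begin{proof}
Choose $s_l$ so that $s_l\bigl(y_l-\frac{1+a_l}{2}\bigr)\ge0$. The claim is clear for axial edges. For a non-axial edge at $\by$, let $H$ be the common tangent hyperplane of its two balls. Any edge crossing $H$ is perpendicular to $H$, so no edge of $\Gamma$ crosses it, and $\Gamma$ lies on one side of $H$. Let $\bu$ be the unit normal of $H$ pointing away from $\Gamma$. Then $\ip{\bx-\by}{\bu}\le0$ for all $\bx\in\Gamma$. By Lemma~\ref{cube}, the point $\by-\frac\kappa3s_l\be_l$ is within $O(1)$ of $\bQ$, and hence within $o(\kappa)$ of $\Gamma$. Thus $-\frac\kappa3s_lu_l\le o(\kappa)$.
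\end{proof}

Only boundedly many edges have an endpoint in $R$. We pass to a subsequence along which these edges and the points of $R$ can be labelled so that their incidences are constant and all edge vectors at points of $R$ converge. Call such an edge {\it skew} if its limiting direction is not axial. Starting from $Z=X$, we repeat the following step while the contact graph of $Z$ has a skew edge.

Let $H$ be the tangent hyperplane belonging to a skew edge of $Z$. As above, $\Gamma$ lies on one side of $H$. Let $B\subseteq R$ be the non-empty part of $Z$ on the other side; along a further subsequence, $B$ always carries the same labels. The unit normal of $H$ pointing towards $B$ converges to a vector $\bv$ with at least two non-zero coordinates, say $v_1$ and $v_2$. The edges between $B$ and $Z\setminus B$ are perpendicular to $H$, so their endpoints in $B$ are distinct. Mark these endpoints, and let $m$ be their number.

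After translation, each component of the contact graph of $B$ converges, and distinct points have distinct limits. Placing the limits of the components far apart, we obtain a non-acute graph isomorphic to the contact graph of $B$. Let $\bw$ be an edge vector of this graph at a marked vertex. Since the contact graph of $Z$ is non-acute, $\ip{\bv}{\bw}\ge0$. By Lemma~\ref{orthant}, the products $v_lw_l$ are either all non-negative or all non-positive. As their sum is non-negative, $v_lw_l\ge0$ for all $l$. So the hypotheses of Proposition~\ref{graphs} hold with
$$\bff_1={\rm sign}(v_1)\be_1,\qquad\bff_2={\rm sign}(v_2)\be_2.$$
Lemma~\ref{walls} gives $\Delta(Z)-\Delta(Z\setminus B)=\Delta(B)-m\ge\Delta_{d-1}(|B|)$, which is (\ref{remove}). We replace $Z$ by $Z\setminus B$.

After at most $|R|$ steps we reach a sequence of exceptional packings $Z$ without skew edges. Each edge vector of $Z$ is within $o(1)$ of some $\pm\be_l$, and $|Z\setminus\Gamma|=O(1)$. So each component of the contact graph of $Z$ lies within $o(1)$ of a translate of $\Z^d$. Round its points to that translate. For large $n$ this is injective, because the points have mutual distances at least $1$, and it sends adjacent points to adjacent points. Moving the rounded components to disjoint positions in $\Z^d$, we find that $c(Z)\le c_{\Z}(|Z|,d)$. Thus $Z$ is not exceptional, and this contradiction proves Theorem~\ref{exact}.

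\section{Proof of Theorem~\ref{3D}}

Suppose that $X$ is an exceptional packing of $n=\kappa^3$ balls in $\E^3$, where $\kappa\ge100$ is real. Then $\Delta(X)<3(\kappa+1)^2<n/2$. Since $\kappa^3/(\kappa+1)^2\ge\kappa-2$, Lemma~\ref{giant} gives a grain with $g\ge(\kappa-8)^3$ points. Put $r=n-g\ge1$ and $j=\lfloor g^{1/3}\rfloor$. Then $j\ge92$ and $j\ge\kappa-9\ge0.91\kappa$, so
$$r\le24\kappa^2<29j^2.$$
By Lemma~\ref{half} and integrality, $\Delta(X)\ge\Delta_3(g)+\lceil\frac32r^{2/3}\rceil$. We get a contradiction once we show that
\begin{equation}\label{goal}
\Delta_3(n)-\Delta_3(g)\le\left\lceil\tfrac32r^{2/3}\right\rceil.
\end{equation}
Recall that $\Delta_2(r)=\lceil2\sqrt r\rceil$ by \cite{HaHa}.

\medskip
\noindent{\it Case 1}: $r\le j^2$. By Lemma~\ref{lattice}(d), the left side of (\ref{goal}) is at most $\lceil2\sqrt r\rceil$. For $r\ge6>(4/3)^6$ we have $2\sqrt r\le\frac32r^{2/3}$. For $r=1,\dots,5$, both $\lceil2\sqrt r\rceil$ and $\lceil\frac32r^{2/3}\rceil$ take the values $2,3,4,4,5$.

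\medskip
\noindent{\it Case 2}: $r=tj^2$ with $1<t<29$. Split $r$ into $\lceil t\rceil$ parts of size at most $j^2$. By Lemma~\ref{lattice}(d), the left side of (\ref{goal}) is at most $2j(t+1)$. As $j^{1/3}>\frac92$,
$$\tfrac32r^{2/3}-2j(t+1)>j\left(\tfrac{27}{4}t^{2/3}-2(t+1)\right).$$
The last factor is concave in $t$. It is positive at $t=1$, and also at $t=29$ because $29^{2/3}>9$. So it is positive in between.

\medskip
This establishes (\ref{goal}) and Theorem~\ref{3D}.

\section{Appendix}

Here we prove the estimate for lattice packings that was used in Lemma~\ref{walls}.

\begin{Lemma}\label{rounding}
If $p,k,b$ are positive integers with $k^p\le b<(k+1)^p$, then
$$\Delta_p(b)\le b\left(\lambda_p(b)+\frac1{2\beta_k}\right).$$
\end{Lemma}

\begin{proof}
From $\frac1{k+1}\le\ln(1+\frac1k)\le\frac12(\frac1k+\frac1{k+1})$ we get $k\le\beta_k\le k+\frac12$. In particular, $1/\beta_j\le\sigma$ for all $j$, where $\sigma=1/\beta_1=1/\ln4<\frac34$.

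We use induction on $p$. For $p=1$ we have $\Delta_1(b)=1=b\lambda_1(b)$. For $p\ge2$ write $b=kF+r$, where $F=k^{p-1-s}(k+1)^s$ with an integer $0\le s\le p-1$, and $0\le r<F$. If $r=0$, then a lattice box shows that $\Delta_p(b)\le b\lambda_p(b)$. So let $x=r/F\in(0,1)$, and put $\Lambda=\lambda_{p-1}(F)$.

A lattice box gives $\Delta_{p-1}(F)\le F\Lambda$, and (\ref{max}) gives $\lambda_{p-1}(r)\le\Lambda-\sigma\ln x$. By Lemma~\ref{lattice}(b) and the induction hypothesis,
$$\frac{\Delta_p(b)}{F}\le1+(k+x)\Lambda+\sigma x\left(\tfrac12-\ln x\right).$$
On the other hand, (\ref{lambda}) and (\ref{max}) give $\lambda_p(b)=\Lambda+\frac1k-\frac1{\beta_k}\ln(1+\frac xk)$. It therefore suffices to prove that
\begin{equation}\label{last}
\sigma x\left(\tfrac12-\ln x\right)\le\frac xk+\frac{k+x}{\beta_k}\left(\frac12-\ln\Bigl(1+\frac xk\Bigr)\right).
\end{equation}

For $k=1$ this is equivalent to $(1+x)\ln(1+x)-x\ln(4x)\le\frac12$. The left side is largest at $x=\frac13$, where it equals $\ln\frac43<\frac12$.

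For $k\ge2$ we have $\ln(1+\frac xk)\le\frac xk\le\frac12$ and
$$\frac{k+x}{\beta_k}\ge\frac{k+x}{k+\frac12}\ge\min\left\{1,\frac{4+2x}{5}\right\}.$$
So the right side of (\ref{last}) is at least $\min\{\frac12,\frac{2+x}{5}\}$. Now use the inequality $x(a-\ln x)\le e^{a-1}$. With $a=\frac12$ it shows that the left side of (\ref{last}) is at most $\frac34e^{-1/2}<\frac12$. With $a=\frac14$ it shows that the left side is at most $\frac34e^{-3/4}+\frac{3x}{16}<\frac{2+x}{5}$. This proves (\ref{last}).
\end{proof}

\end{document}
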